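# Rapid paths in von Neumann–Gale systems of arbitrary dimension and with arbitrary initial states

Claude

*Autonomous unpublished manuscript*

The paper studies infinite rapid paths in stochastic von Neumann–Gale dynamical systems. The known existence theorems require a finite-dimensional state space, bounds uniform in the random parameter, and an interior initial state. We prove existence for random cones in separable Banach spaces, with no uniformity or integrability assumptions. A compactness condition is used, and an example in Hilbert space shows that the classical boundedness condition cannot replace it. For finite-dimensional systems with no output without input, we settle the question for every initial state: a rapid path, with prices defined on the attainable states, exists if and only if some path never vanishes.

*Keywords*: Random dynamical systems, von Neumann–Gale model, rapid paths, superlinear prices, Bellman equation, inverse limits

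*AMS Subject Classification*: 37H99, 91B62, 90C15, 46N10

## 1. Introduction

A von Neumann–Gale dynamical system is a multivalued system whose admissible one-step transitions form a convex cone. Such systems originate in the growth models of von Neumann [19] and Gale [12], and their deterministic theory is presented by Makarov and Rubinov [17]. Stochastic versions describe both economic growth [10] and markets with transaction costs [7]. The main objects of the theory are *rapid* paths, which at suitable prices grow in each period at least as fast as any other path. In finance they correspond to Long's numeraire portfolios [16].

Evstigneev and Flåm [9] constructed rapid paths over a finite horizon. Infinite ones were obtained by Bahsoun, Evstigneev and Taksar [5]. In their theorem the states lie in $\mathbb R^n_+$, the initial state is bounded and bounded away from the boundary, and the input-output pairs $(a,b)$ satisfy three conditions:

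(**G.1**) every input admits an output;

(**G.2**) $|b|\le M_t|a|$, where $M_t$ is non-random;

(**G.3**) some bounded input yields a bounded output with all coordinates at least $\gamma_t$, where $\gamma_t>0$ is non-random.

Babaei, Evstigneev and Schenk-Hoppé [1] extended the finite-horizon theory to random pointed cones in $\mathbb R^n$. Together with Zhitlukhin [3] they treated the infinite horizon; see also [4; 20]. To our knowledge these are the most general results available. They retain the finite dimension, the non-random bounds and the interior initial state. The passage to the infinite horizon in [3; 5] relies on the multidimensional Fatou lemma [2; 18], whose exact infinite-dimensional versions need a saturated probability space (see [14]).

In this paper the restriction on the dimension and the non-random bounds are removed. In finite dimensions we also dispense with (G.1), (G.3) and the interiority of the initial state, and obtain a necessary and sufficient condition. Instead of taking limits of finite rapid paths, we solve a Bellman equation on the whole time axis by a conditional form of the Mittag-Leffler theorem on inverse limits [6]. We then replace the derivatives of the solution by linear prices. The link between logarithmic optimality and rapidity comes from [9; 1]. Normalized value functions are a standard device of long-run control; see [13] for a recent use under transaction costs. The restriction of prices to faces has a deterministic precedent in [17].

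Let $(\Omega,\mathcal F,P)$ be a complete probability space with a filtration $\mathcal F_0\subseteq\mathcal F_1\subseteq\dots$, each $\mathcal F_t$ containing the null sets. (Completion affects the objects below only on null sets.) Put $E_t=E(\cdot|\mathcal F_t)$. Let $B_0,B_1,\dots$ be separable Banach spaces. We are given closed convex cones
$$X_t(\omega)\subsetneq B_t\quad(t\ge0),\qquad G_t(\omega)\subseteq X_{t-1}(\omega)\times X_t(\omega)\quad(t\ge1),$$
whose graphs are measurable with respect to the product of $\mathcal F_t$ and the Borel $\sigma$-algebra. In $B_t$ we write $a\le a'$ if $a'-a\in X_t(\omega)$. We usually omit $\omega$, and relations between random elements are understood almost surely.

A *path* is a sequence of $\mathcal F_t$-measurable $x_t\in X_t$ with $(x_{t-1},x_t)\in G_t$. A *dual path* is a sequence $p_1,p_2,\dots$ of weak\* $\mathcal F_t$-measurable functionals $p_t\in B_{t-1}^*$, non-negative on $X_{t-1}$, such that $E_{t-1}\|p_t\|<\infty$ and, with probability one,
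$$(E_tp_{t+1})b\le p_ta\quad\text{for all }(a,b)\in G_t. \tag{1}$$
Here $E_tp$ is defined on a countable dense set and extended by continuity, so that $(E_tp)b=E_t(pb)$ for all $\mathcal F_t$-measurable $b$. A path is *rapid* if some dual path *supports* it, that is,
$$p_tx_{t-1}=1,\quad t\ge1. \tag{2}$$
For a finite path $x_0,\dots,x_N$ one uses $p_1,\dots,p_{N+1}$. By (1) and (2), for every path $y$ with $y_0=x_0$, the sequence $p_{t+1}y_t$ is a non-negative supermartingale relative to $(\mathcal F_{t+1})$ with initial value 1.

These are the definitions of [5], except that paths need not be bounded and prices need only be conditionally integrable. Without uniform bounds this change is forced. If $G_t=\{0\le b\le\xi_ta\}\subset\mathbb R^2$ with $\xi_t>0$, the only rapid path from 1 is $x_t=\xi_1\cdots\xi_t$, with $p_{t+1}=1/x_t$.

Consider the following conditions, imposed for each $t\ge1$ and almost every $\omega$ separately:

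(**A.1**) for each $a\in X_{t-1}$ there is $b$ with $(a,b)\in G_t$;

(**A.2**) if $(a_k,b_k)\in G_t$ and $a_k\to a$, then there is $b$ with $(a,b)\in G_t$ and $\liminf_k\operatorname{dist}(b-b_k,X_t)=0$;

(**A.3**) $G_t$ contains a pair $(\hat a,\hat b)$ with $\hat b\in\operatorname{int}X_t$.

Condition (A.2) holds if $G_t$ sends bounded sets of inputs to relatively compact sets of outputs. It also holds if $G_t$ is given by an inequality $b\le\varphi(a)$ with $\varphi:X_{t-1}\to X_t$ continuous, for instance a bounded positive operator. In finite dimensions it follows from the absence of output without input:

(**N**) if $(0,b)\in G_t$, then $b=0$.

Indeed, since $G_t$ is a closed cone, (N) then means that $\|b\|\le M_t(\omega)\|a\|$ on $G_t$ for some finite $M_t(\omega)$.

Our main results are the following two theorems.

**Theorem 1.** *Let (A.1)–(A.3) hold. For every $\mathcal F_0$-measurable $x_0\in\operatorname{int}X_0$ there exists an infinite rapid path with initial state $x_0$.*

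Under the hypotheses of [5], this path is bounded and its prices are integrable (see the Remark in Section 2). Thus Theorem 1 contains the theorem of [5].

**Theorem 2.** *Let the spaces $B_t$ be finite-dimensional, let the cones $X_t$ be pointed, and let (N) hold. For any $\mathcal F_0$-measurable $x_0\in X_0$ the following assertions are equivalent.*

*(a) Some infinite path $y$ from $x_0$ satisfies $y_t\ne0$ a.s. for all $t$.*

*(b) There are $\mathcal F_t$-measurable closed convex cones $X'_t\subseteq X_t$ such that every infinite path from $x_0$ stays in them, and the system with state cones $X'_t$ and transition cones $G'_t=G_t\cap(X'_{t-1}\times X'_t)$ has an infinite rapid path from $x_0$.*

*(c) There are an infinite path $x$ from $x_0$ and $\mathcal F_t$-measurable vectors $p_t$ satisfying (2) such that $p_{t+1}y_t$ is a non-negative supermartingale for every infinite path $y$ from $x_0$.*

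*If (A.1) holds, the cones $X'_t$ in (b) can be chosen to be faces of $X_t$.*

For $X_t=\mathbb R^n_+$, passing to these faces means deleting the goods that cannot be produced from $x_0$ at date $t$.

Section 2 deals with the linearization of prices. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 shows that Theorem 2 fails without (N), and also without the passage to $X'_t$. It further shows that the verbatim analogue of the theorem of [5] is false in Hilbert space.

## 2. Superlinear and linear prices

In this section and the next we assume (A.1) and (A.3) and fix $x_0\in\operatorname{int}X_0$. Measurable selections, and the measurability of suprema and distances, are provided by Proposition A.2 of the Appendix.

**Lemma 1.** *For each $a\in\operatorname{int}X_{t-1}$ there is $b\in\operatorname{int}X_t$ with $(a,b)\in G_t$. Hence there is a path $e_0=x_0,e_1,e_2,\dots$ with $e_t\in\operatorname{int}X_t$.*

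*Proof.* Take $s>0$ with $a-s\hat a\in X_{t-1}$, then $b'$ with $(a-s\hat a,b')\in G_t$, and put $b=s\hat b+b'$. The path is obtained by successive measurable selection. □

**Remark.** Under the hypotheses of [5], paths from $x_0$ are bounded by (G.2). The number $s$ above can be taken non-random at each step, so the coordinates of $e_t$ exceed a positive constant. For any supporting dual path, $Ep_{t+1}e_t\le1$ then gives $E|p_{t+1}|<\infty$.

Fix the path $(e_t)$. For $a\in\operatorname{int}X_t$ let $r_t(a)\in(0,\infty)$ be the distance from $a$ to the complement of $X_t$, and put $r_t=r_t(e_t)$. For all $a\in B_t$ and all $p\in B_t^*$ non-negative on $X_t$,
$$-\|a\|e_t\le r_ta\le\|a\|e_t,\qquad r_t\|p\|\le pe_t. \tag{3}$$
Take a dense sequence $(z_j)$ in $B_t$ in which every term occurs infinitely often. Put $v^t_j=z_j$ if $j\ge2$ and $e_t/j\le z_j\le je_t$, and put $v^t_j=e_t$ otherwise. The vectors $v^t_j$ are $\mathcal F_t$-measurable and dense in $\operatorname{int}X_t$, and
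$$v_1^t=e_t,\qquad e_t/j\le v^t_j\le je_t. \tag{4}$$

A *superlinear dual path* is a sequence of functions $g_t(\omega,a)\in[0,\infty)$, $a\in X_{t-1}(\omega)$, $t\ge1$, with the following properties. The function $g_t$ is jointly measurable relative to $\mathcal F_t$, it is superadditive and positively homogeneous in $a$, and
$$E_tg_{t+1}(b)\le g_t(a)\quad\text{for all $\mathcal F_t$-measurable }(a,b)\in G_t. \tag{5}$$
It *supports* a path $x$ if $g_t(x_{t-1})=1$ for all $t\ge1$. The next result plays the part that the equivalence of Dynkin's and Radner's dualities plays in [5].

**Theorem 3.** *An infinite path $x$ from $x_0$ is rapid if and only if it is supported by a superlinear dual path.*

*Proof.* "Only if" is clear. Conversely, let $(g_t)$ support $x$. Each $g_t$ is concave, non-negative and non-decreasing, and hence continuous on $\operatorname{int}X_{t-1}$. By the Hahn–Banach theorem and homogeneity, for each interior point $y$ there is $p\in B^*_{t-1}$ with
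$$p\ge g_t\ \text{ on }X_{t-1},\qquad py=g_t(y). \tag{6}$$
By continuity and monotonicity, the first relation need only be checked at the points $v^{t-1}_j$. So $p$ can be chosen $\mathcal F_t$-measurable when $y$ is.

We construct inductively $\mathcal F_t$-measurable $p_t$ such that
$$p_t\ge g_t\ \text{ on }X_{t-1},\qquad p_tx_{t-1}=1,\qquad Ep_te_{t-1}\le1. \tag{7}$$
By (3), the last relation implies $E_{t-1}\|p_t\|<\infty$. For $t=1$ apply (6) with $y=x_0=e_0$.

Suppose $p_t$ is constructed, and write $g=g_{t+1}$, $e=e_t$, $v_j=v_j^t$. By (5) and (7), $Eg(e)\le1$. Let $Z$ be the convex set of $\mathcal F_t$-measurable pairs $(a,b)\in G_t$ with $b\le e$ and $Ep_ta<\infty$. For $m\ge1$ let $\Pi_m$ be the convex set of $\mathcal F_{t+1}$-measurable $p\in B_t^*$ with
$$p\ge g\ \text{ on }X_t,\qquad pe\le(m+1)g(e).$$
On $\Pi_m\times Z$ consider the finite function $f(p;a,b)=Epb-Ep_ta$, which is affine in each argument.

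Given $(a,b)\in Z$, choose $p$ as in (6) for the function $g$ and the point $y=b+e/m$. Then
$$pe/m\le g(b+e/m)\le(1+1/m)g(e),$$
so $p\in\Pi_m$. Since $(a+e_{t-1}/m,\,b+e/m)\in G_t$, relations (5) and (7) give
$$Epb\le Eg(b+e/m)\le Ep_t(a+e_{t-1}/m)\le Ep_ta+1/m.$$
Therefore $\sup_Z\inf_{\Pi_m}f\le1/m$.

To exchange the extrema, embed $\Pi_m$ in the Hilbert space $L^2(\mathcal F_{t+1};\ell^2)$ by the injective linear map
$$p\mapsto\big(2^{-j}pv_j/(1+g(e))\big)_{j\ge1}.$$
The image is convex, and it is bounded by (4). Suppose the images of $p^k\in\Pi_m$ converge in norm. Along a subsequence, all $p^kv_j$ converge a.s. The norms $\|p^k\|$ are at most $(m+1)g(e)/r_t$, and the $v_j$ span a dense subspace. So this subsequence converges weak\* a.s. to some $p\in\Pi_m$, and along it $Ep^kb\to Epb$ for each $(a,b)\in Z$ by dominated convergence. Thus $\Pi_m$ and the sublevel sets of $f(\cdot;a,b)$ have bounded closed convex images, which are weakly compact. Proposition A.4 now yields $p^m\in\Pi_m$ with
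$$Ep^mb\le Ep_ta+1/m\quad\text{for all }(a,b)\in Z. \tag{8}$$

As $(e_{t-1},e)\in Z$, we have $Ep^mv_j\le2j$. By Proposition A.3 and a diagonal argument, there is a subsequence of $(p^m)$ whose arithmetic means converge a.s. at every $v_j$. These means are a.s. bounded in norm by (3), because $v_1=e$. Hence they converge weak\* a.s. to a functional $p_{t+1}\ge g$. Fatou's lemma and (8) give
$$Ep_{t+1}b\le Ep_ta\quad\text{for all }(a,b)\in Z. \tag{9}$$
In particular, $Ep_{t+1}e_t\le1$.

Let $(a,b)\in G_t$ be any $\mathcal F_t$-measurable pair, and put $\lambda=(1+\|b\|/r_t+p_ta)^{-1}$. For each $A\in\mathcal F_t$ the pair $\mathbf 1_A\lambda(a,b)$ belongs to $Z$, so (9) implies $E_t(p_{t+1}b)\le p_ta$. Applying this to a sequence of selections dense in $G_t$, we obtain (1). Finally,
$$p_{t+1}x_t\ge g(x_t)=1,\qquad E_t(p_{t+1}x_t)\le p_tx_{t-1}=1.$$
Hence $p_{t+1}x_t=1$, and the induction is complete. □

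## 3. Infinite rapid paths

We now assume (A.2) as well. Let $K_t(\omega)$ be the set of concave non-decreasing functions $u:\operatorname{int}X_t(\omega)\to\mathbb R$ such that
$$u(\lambda a)=u(a)+\ln\lambda\quad(\lambda>0),\qquad u(e_t)=0.$$
It contains the function $\ln\max\{\lambda:\lambda e_t\le a\}$, which is finite because $X_t\ne B_t$.

If $\|a'-a\|\le\varepsilon r_t(a)$ with $\varepsilon<1$, then $(1-\varepsilon)a\le a'\le(1+\varepsilon)a$. Consequently,
$$|u(a')-u(a)|\le-\ln(1-\varepsilon)\quad\text{for all }u\in K_t. \tag{10}$$
So convergence at the points $v_j^t$ implies pointwise convergence on $\operatorname{int}X_t$. By (4) and (10), the map $u\mapsto(u(v^t_j))_j$ identifies $K_t(\omega)$ with a compact subset of the fixed compact metric space
$$H=\prod_{j\ge1}[-\ln j,\ln j],\qquad\rho(h,h')=\sum_j2^{-j}|h_j-h'_j|.$$

Extend each $u\in K_t$ to $X_t$ by
$$u(a)=\lim_{\varepsilon\downarrow0}u(a+\varepsilon e_t)\in[-\infty,\infty). \tag{11}$$
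The extension is concave, non-decreasing and logarithmically homogeneous. For $a\in X_{t-1}$ define
$$(\Phi_tu)(a)=\sup\{u(b):(a,b)\in G_t\},\qquad\Psi_tu=\Phi_tu-(\Phi_tu)(e_{t-1}).$$

**Lemma 2.** *For almost every $\omega$ the supremum above is always attained, and $\Psi_t$ maps $K_t(\omega)$ continuously into $K_{t-1}(\omega)$. On the boundary of $X_{t-1}$, the function $\Psi_tu$ coincides with the extension (11).*

*Proof.* Let $u_k\to u$ in $K_t$ and $a_k\to a$ in $X_{t-1}$. We claim that there is $b$ with
$$(a,b)\in G_t,\qquad L:=\limsup_k(\Phi_tu_k)(a_k)\le u(b). \tag{12}$$
Passing to a subsequence, choose $(a_k,b_k)\in G_t$ with $u_k(b_k)\to L$. Take $b$ from (A.2). By (3), along a further subsequence, for each $\varepsilon>0$ we eventually have $b_k\le b+\varepsilon e_t$. Hence
$$L\le\lim_ku_k(b+\varepsilon e_t)=u(b+\varepsilon e_t),$$
and (12) follows as $\varepsilon\downarrow0$.

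Applied to constant sequences, (12) shows that the supremum is attained and is less than $+\infty$. By Lemma 1 it is finite on $\operatorname{int}X_{t-1}$. The function $\Phi_tu$ is concave and logarithmically homogeneous because $G_t$ is a convex cone. It is non-decreasing by (A.1): if $(a,b)\in G_t$ and $a\le a'$, then $(a',b+b')\in G_t$ for some $b'\in X_t$. Thus $\Psi_tu\in K_{t-1}$. Monotonicity and (12), with $a_k=a+e_{t-1}/k$, give the assertion about the boundary.

It remains to show that $(\Phi_tu_k)(a)\to(\Phi_tu)(a)$ for interior $a$. The upper estimate is (12). For the lower one, let $b$ be a maximizer for $u$, and take an interior $b^\circ$ with $(a,b^\circ)\in G_t$. For $0<s<1$ the point $b_s=(1-s)b+sb^\circ$ is interior and $(a,b_s)\in G_t$. Therefore
$$\liminf_k(\Phi_tu_k)(a)\ge u(b_s)\ge u(b)+\ln(1-s),$$
and we let $s\downarrow0$. □

Let $\mathcal U_t$ be the set of $\mathcal F_t$-measurable $H$-valued random elements $U$ with $U(\omega)\in K_t(\omega)$ a.s. It is non-empty and complete in the metric $d(U,U')=E\rho(U,U')$. For interior $a$ we have $U(a)=\sup\{U(v_j^t):v_j^t\le a\}$. Together with (11), this shows that $U(\omega,a)$ is jointly measurable. Hence $\Psi_tU$ is an $\mathcal F_t$-measurable random element of $K_{t-1}(\omega)$.

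**Lemma 3.** *For every $\mathcal F_t$-measurable random element $W$ of $K_{t-1}(\omega)$ there is a unique $\overline W\in\mathcal U_{t-1}$ such that*
$$\overline W(y)=E_{t-1}W(y)\quad\text{for all $\mathcal F_{t-1}$-measurable }y\in X_{t-1}. \tag{13}$$

*Proof.* For interior $y$, the variable $|W(y)|$ is bounded by an $\mathcal F_{t-1}$-measurable one, since $y$ lies between two positive multiples of $e_{t-1}$. For general $y$ we have $W(y)\le W(y+e_{t-1})$. So the right-hand side of (13) is well defined.

Let $Q$ be a countable dense subspace of $B_{t-1}$ over the rationals. For $z\in Q$ put $\overline W(z)=E_{t-1}W(z)$ on the event $\{z\in\operatorname{int}X_{t-1}\}\in\mathcal F_{t-1}$. Outside one null set, this function on $Q\cap\operatorname{int}X_{t-1}$ inherits monotonicity, estimate (10), and concavity and logarithmic homogeneity with rational coefficients. It therefore extends by continuity to a function on $\operatorname{int}X_{t-1}$ having these properties with real coefficients.

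Identity (13) holds for $Q$-valued interior $y$. It extends to all interior $y$ by (10), and to all $y$ by (11) and monotone convergence. Taking $y=e_{t-1}$ gives $\overline W(e_{t-1})=0$. Taking $y=v_j^{t-1}$ gives measurability and uniqueness. □

Define $T_t:\mathcal U_t\to\mathcal U_{t-1}$ by $T_tU=\overline{\Psi_tU}$.

**Proposition 1.** *There exist $U_t\in\mathcal U_t$, $t\ge0$, satisfying the Bellman equation $U_{t-1}=T_tU_t$ for all $t\ge1$.*

*Proof.* We check the hypotheses of Proposition A.1. The set $\mathcal U_t$ is stable under pasting along events in $\mathcal F_t$, and $T_t$ commutes with pasting along events in $\mathcal F_{t-1}$.

Suppose $d(U^k,V^k)\to0$. Every subsequence has a further subsequence along which $\rho(U^k,V^k)\to0$ a.s. By Lemma 2, $\Psi_t$ is uniformly continuous on the compact set $K_t(\omega)$, so $\rho(\Psi_tU^k,\Psi_tV^k)\to0$ a.s. along it. By (13) and bounded convergence,
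$$d(T_tU^k,T_tV^k)\le E\rho(\Psi_tU^k,\Psi_tV^k)\to0.$$
Thus $T_t$ is uniformly continuous. □

*Proof of Theorem 1.* Take $U_t$ from Proposition 1 and put $W_t=\Psi_tU_t$. Starting from $x_0$, choose successively an $\mathcal F_t$-measurable $x_t$ maximizing $U_t(b)$ subject to $(x_{t-1},b)\in G_t$. This is possible by Lemma 2.

We have $U_0(x_0)=0$. If $U_{t-1}(x_{t-1})=E_{t-1}W_t(x_{t-1})$ is finite a.s., then so is $W_t(x_{t-1})$, and hence so is $U_t(x_t)$. By induction, all these variables are finite.

For $a\in X_{t-1}$ define
$$g_t(a)=\lim_{s\downarrow0}\frac{W_t(x_{t-1}+sa)-W_t(x_{t-1})}{s}\in[0,\infty].$$
The quotients are non-negative and increase as $s$ decreases. The function $g_t$ is jointly measurable, positively homogeneous and, by the concavity of $W_t$, superadditive. Logarithmic homogeneity gives $g_t(x_{t-1})=1$.

Let $(a,b)\in G_t$ be $\mathcal F_t$-measurable. Then $(x_{t-1}+sa,x_t+sb)\in G_t$. By the Bellman equation and the choice of $x_t$,
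$$E_t[W_{t+1}(x_t+sb)-W_{t+1}(x_t)]=U_t(x_t+sb)-U_t(x_t)\le W_t(x_{t-1}+sa)-W_t(x_{t-1}).$$
Dividing by $s$ and using monotone convergence, we obtain (5).

Applied to the path $(e_t)$, inequality (5) yields $Eg_t(e_{t-1})\le Eg_1(x_0)=1$. By (3) and monotonicity, $g_t$ is a.s. finite on all of $X_{t-1}$. Thus $(g_t)$ is a superlinear dual path supporting $x$, and $x$ is rapid by Theorem 3. □

## 4. Arbitrary initial states

*Proof of Theorem 2.* The implications (b)⇒(c)⇒(a) follow from (1) and (2). Assume (a). We first construct cones $X'_t$ in which every infinite path from $x_0$ stays, and which have the following property, where ri denotes the relative interior.

(R) The cones $G'_t$ satisfy (A.1) with $X'_{t-1}$ in place of $X_{t-1}$, each $G'_t$ contains a pair $(a,b)$ with $b\in\operatorname{ri}X'_t$, and $x_0\in\operatorname{ri}X'_0$.

For a non-empty countable family $\mathcal C$ of infinite paths from $x_0$, let $C_t(\omega)$ be the closed convex cone generated by the vectors $y_t(\omega)$, $y\in\mathcal C$. With $(z^t_i)_i$ dense in $B_t$, put
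$$\Delta(\mathcal C)=\sum_{t,i}2^{-t-i}E\min\{1,\operatorname{dist}(z^t_i,C_t)\}.$$
This quantity does not increase when $\mathcal C$ is enlarged, so its infimum is attained at the union of a minimizing sequence of families. Let $X'_t$ be the cones $C_t$ of a minimizing family $\mathcal C$. Adding another path leaves all the distances unchanged a.s. Hence every infinite path from $x_0$ stays in the cones $X'_t$.

Any $a\in X'_{t-1}(\omega)$ is a limit of finite non-negative combinations of the vectors $y_{t-1}(\omega)$, $y\in\mathcal C$. The same combinations of the vectors $y_t(\omega)$ are bounded by (N), and any of their limit points $b$ satisfies $(a,b)\in G'_t$. Next, choose finitely many $y\in\mathcal C$, depending on $\omega$, for which the vectors $y_t(\omega)$ span the linear hull of $X'_t(\omega)$. The sum of the corresponding pairs $(y_{t-1},y_t)$ lies in $G'_t$, and its second component lies in $\operatorname{ri}X'_t$. Finally, $X'_0$ is the ray through $x_0$. This proves (R).

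If (A.1) holds, we may use faces instead. Put $e_0=x_0$. Given $e_{t-1}$, the set $D_t=\{b:(e_{t-1},b)\in G_t\}$ is non-empty, compact and convex. Take measurable selections $b_j$ dense in $D_t$ and put $e_t=\sum_{j\ge1}2^{-j}b_j$, so that $e_t\in\operatorname{ri}D_t$. For $t\ge0$ let
$$X'_t=\{b\in X_t:\ b\le ce_t\text{ for some integer }c\ge1\}.$$
This is the smallest face of $X_t$ containing $e_t$. It is closed and measurable, it has $e_t$ in its relative interior, and it contains $D_t$.

Suppose $(a,b)\in G_t$ and $a\le ce_{t-1}$. By (A.1) there is $b'$ with $(ce_{t-1}-a,b')\in G_t$. Then $(b+b')/c\in D_t\subseteq X'_t$, and so $b\in X'_t$. Thus all paths from $x_0$ stay in these faces, and (R) holds.

In either case $X'_t$ is pointed and, by (a), different from $\{0\}$. So it is not a linear subspace. Let $J_t(\omega)$ be the orthogonal projection onto its linear hull, which is $\mathcal F_t$-measurable. Put
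$$\tilde X_t=\{b:J_tb\in X'_t\}\ne B_t,\qquad\tilde G_t=\{(a,b):(J_{t-1}a,J_tb)\in G'_t\}.$$
By (R), this system satisfies (A.1) and (A.3), and $x_0\in\operatorname{int}\tilde X_0$.

To check (A.2), let $(a_k,b_k)\in\tilde G_t$ and $a_k\to a$. By (N), a subsequence of $J_tb_k$ converges to some $b$, and $(a,b)\in\tilde G_t$. Since $J_tb_k-b_k\in\tilde X_t$, along this subsequence
$$\operatorname{dist}(b-b_k,\tilde X_t)\le\|b-J_tb_k\|\to0.$$

Theorem 1 gives a path $\tilde x$ of this system from $x_0$, supported by a dual path $(p_t)$. Being non-negative on $\tilde X_t$, the functional $p_{t+1}$ vanishes on the kernel of $J_t$. Therefore $x_t=J_t\tilde x_t$ is a path of the system $(X'_t,G'_t)$ supported by $(p_t)$. This proves (b). □

## 5. Examples

All three examples are deterministic, and superscripts denote coordinates. In the first two, $X_t=\mathbb R^2_+$.

**Example 1** (*the passage to $X'_t$ is needed*). Let
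$$G_t=\{(a,b)\ge0:\ b^1\le a^1+a^2,\ b^2\le2a^2\},\qquad x_0=(1,0).$$
Conditions (G.1)–(G.3) and assertion (a) hold. Every path from $x_0$ has $x_t^1\le1$ and $x^2_t=0$, so a supporting dual path must have $p_t^1\ge1$. Applying (1) to the pair $((0,1),(1,2))$ gives $p_t^2\ge1+2p^2_{t+1}$ for all $t$, which is impossible for finite non-negative prices.

If we replace $G_1$ by $\{(a,b)\ge0: b^1\le a^1,\ b^2=0\}$ and take $x_0=(1,1)$, the same argument applies for $t\ge2$. So in Theorem 1 neither the interiority of $x_0$ nor (A.3) can be dropped.

**Example 2** (*condition (N) is needed*). Let $x_0=(1,1)$, and define cones in $\mathbb R^2_+\times\mathbb R^2_+$ by
$$G_1=\{b^1\le a^1\},\qquad G_2=\Big\{b^1\le\frac{a^1a^2}{a^1+a^2},\ b^2=0\Big\},\qquad G_t=\{b\le a\}\quad(t\ge3),$$
the fraction being 0 at $a=0$. The states attainable at date 2 are $(\theta,0)$ with $0\le\theta<1$, so (a) holds. If $p_3x_2=1$, then some path has $p_3y_2>1=p_1y_0$. Thus (c) fails.

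**Example 3** (*boundedness cannot replace (A.2)*). Let $B_t=\mathbb R\times\ell^2$ and
$$X_t=X=\{(s,u):\ s\ge2\|u^-\|\},$$
where $u^-$ is the coordinatewise negative part of $u$. This closed convex cone is pointed, and $x_0=(1,0)$ is an interior point. A functional $(\sigma,\pi)$ is non-negative on $X$ if and only if $\pi\in\ell^2_+$ and $\|\pi\|\le2\sigma$.

Let $\hat G_t$ be the closed convex cone of pairs $((s,u),(s',u'))$ such that
$$s'=s+u^1/t,\qquad u'=2(u^2,u^3,\dots)+w\quad\text{for some }w\in\ell^2_+\text{ with }\|w\|\le s,$$
and put $G_t=\hat G_t\cap(X\times X)$. The choice $w=2(u^2,u^3,\dots)^-$ verifies (A.1). The pair $(x_0,x_0)$ verifies (A.3). Moreover, $\|b\|\le M\|a\|$ on $G_t$ with an absolute constant $M$. So the exact analogues of (G.1)–(G.3) hold, and the sets of outputs are weakly compact.

*Rapid paths of every finite length exist.* Put $(\sigma_{N+1},\pi_{N+1})=(1,0)$ and, going backwards,
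$$\sigma_t=\sigma_{t+1}+\|\pi_{t+1}\|,\qquad\pi_t=(\sigma_{t+1}/t,\ 2\pi^1_{t+1},\ 2\pi^2_{t+1},\dots). \tag{14}$$
Then $\pi_t\in\ell^2_+$ and $\|\pi_t\|\le2\sigma_t$. The functionals $p_t=(\sigma_t,\pi_t)$ satisfy (1), with equality for $w=s\pi_{t+1}/\|\pi_{t+1}\|$ (or $w=0$ if $\pi_{t+1}=0$). These choices of $w$ define a path supported by $(p_t/\sigma_1)$.

*No infinite rapid path from $x_0$ exists.* Suppose $p_t=(\sigma_t,\pi_t)$ supports an infinite path $x_t=(s_t,u_t)$. Then $u_t\in\ell^2_+$ and $s_t\ge1$, so $x_t\in\operatorname{int}X$. For $(a,b)\in\hat G_t$ and small $\varepsilon>0$, we therefore have $(x_{t-1},x_t)+\varepsilon(a,b)\in G_t$. Since $p_ta-p_{t+1}b$ vanishes at $(x_{t-1},x_t)$, it is non-negative on all of $\hat G_t$.

Taking $s=0$, $w=0$ and arbitrary $u$ gives the second equation in (14). It follows that
$$p_ta-p_{t+1}b=(\sigma_t-\sigma_{t+1})s-\pi_{t+1}w\quad\text{on }\hat G_t.$$
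This expression is non-negative and vanishes at a point with $s>0$, which gives the first equation in (14). So (14) holds for all $t\ge1$.

Put $\mu_t=2^t\|\pi_t\|$. Iterating the second equation, we find
$$\mu_t^2=\sum_{k\ge t}(2^k\sigma_{k+1}/k)^2<\infty.$$
Hence $\mu_t\le\mu_1$ and $\sigma_k\to0$. The first equation now gives $\sigma_k=\sum_{j>k}2^{-j}\mu_j\le2^{-k}\mu_1$. Consequently,
$$\mu_1^2\le\frac{\mu_1^2}{4}\sum_{k\ge1}k^{-2}\le\frac{\mu_1^2}{2}.$$
Thus $\mu_1=0$ and $\sigma_1=0$, contradicting $p_1x_0=1$.

## Appendix A

Let $(H,\rho)$ be a compact metric space. Equip the $\mathcal F_t$-measurable $H$-valued random elements with the complete metric $d=E\rho$. The *pasting* of $U$ and $V$ along an event $A$ is the element equal to $U$ on $A$ and to $V$ elsewhere.

**Proposition A.1.** *For each $t\ge0$, let $\mathcal U_t$ be a non-empty closed set of $\mathcal F_t$-measurable random elements, stable under pasting along events in $\mathcal F_t$. Let $T_t:\mathcal U_t\to\mathcal U_{t-1}$, $t\ge1$, be uniformly continuous maps commuting with pasting along events in $\mathcal F_{t-1}$. Then there exist $U_t\in\mathcal U_t$ with $U_{t-1}=T_tU_t$ for all $t\ge1$.*

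The sets $\mathcal U_t$ need not be compact. The first step of the proof uses random indices, as in [5, Proposition A.1]. The last step is the classical Mittag-Leffler argument [6, Chapter II, §3.5].

*Proof.* For $N\ge t$ put $T_{t,N}=T_{t+1}\cdots T_N$, with $T_{t,t}$ the identity. Let $S_t^N$ be the closure of $T_{t,N}\mathcal U_N$, and let $S_t=\bigcap_NS_t^N$. The sets $S_t^N$ are non-empty and decrease in $N$. They are stable under pasting along events in $\mathcal F_t$ and, being closed, also under pasting along countable $\mathcal F_t$-measurable partitions.

*Step 1. For any $U^N\in S_t^N$, $N\ge t$, there are $V^N\in S_t$ with $d(U^N,V^N)\to0$. In particular, $S_t\neq\emptyset$.*

Let $C(\omega)$ be the non-empty compact set of limit points of the sequence $U^N(\omega)$. It is $\mathcal F_t$-measurable, since $\operatorname{dist}(h,C)=\liminf_N\rho(h,U^N)$. Let $V^N$ be a measurable selection of the points of $C$ nearest to $U^N$. By compactness, $\rho(U^N,V^N)\to0$ pointwise, and so $d(U^N,V^N)\to0$.

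It remains to see that every $\mathcal F_t$-measurable selection $V$ of $C$ belongs to $S_t$. Given $k\ge t$ and $\varepsilon>0$, let $\nu(\omega)$ be the first $N\ge k$ with $\rho(U^N,V)<\varepsilon$. Then $U^\nu$ is a countable pasting of elements of $S_t^k$, so $U^\nu\in S_t^k$. Also $d(U^\nu,V)\le\varepsilon$. Hence $V\in S_t^k$ for every $k$.

*Step 2. The set $T_tS_t$ is a dense subset of $S_{t-1}$.*

The inclusion follows from continuity. Given $U\in S_{t-1}$, choose $U^N\in S_t^N$ with $T_tU^N\to U$, and take $V^N\in S_t$ from Step 1. By uniform continuity, $T_tV^N\to U$.

*Step 3.* Take any $Y_0\in S_0$. By Step 2 and continuity, we can successively choose $Y_{N+1}\in S_{N+1}$ with $T_{N+1}Y_{N+1}$ so close to $Y_N$ that
$$d(T_{t,N+1}Y_{N+1},\,T_{t,N}Y_N)\le2^{-N}\quad\text{for all }t\le N.$$
Then $U_t=\lim_NT_{t,N}Y_N$ exists in $\mathcal U_t$, and $T_tU_t=U_{t-1}$. □

The remaining propositions are standard.

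**Proposition A.2** ([8, Theorems III.22 and III.23]). *Let $(\Omega,\mathcal G,P)$ be complete, and let $Y$ be a Suslin space, for example a Polish space or the dual of a separable Banach space with its weak\* topology. If $\Gamma\in\mathcal G\otimes\mathcal B(Y)$, then the projection of $\Gamma$ on $\Omega$ belongs to $\mathcal G$. If all sections $\Gamma(\omega)$ are non-empty, there is a sequence of measurable selections dense in every section.*

**Proposition A.3** (Komlós [15]). *Every sequence bounded in $L^1$ has a subsequence such that the arithmetic means of each further subsequence converge a.s. to one and the same integrable limit.*

**Proposition A.4** (Fan [11]). *Let $\Pi$ be a non-empty compact convex subset of a Hausdorff topological vector space, and let $Z$ be a non-empty convex set. If $f:\Pi\times Z\to\mathbb R$ is convex and lower semicontinuous in the first argument and concave in the second, then $\min_\Pi\sup_Zf=\sup_Z\min_\Pi f$.*

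## References

[1] E. Babaei, I.V. Evstigneev and K.R. Schenk-Hoppé, Log-optimal and rapid paths in von Neumann-Gale dynamical systems, *J. Math. Anal. Appl.* 481 (2020); arXiv:1811.08474.

[2] E. Babaei, I.V. Evstigneev and K.R. Schenk-Hoppé, A multidimensional Fatou lemma for conditional expectations, *Positivity* 25 (2021), 1543–1549.

[3] E. Babaei, I.V. Evstigneev, K.R. Schenk-Hoppé and M. Zhitlukhin, Von Neumann–Gale dynamics and capital growth in financial markets with frictions, *Math. Financ. Econ.* 14 (2020), 283–305.

[4] E. Babaei, I.V. Evstigneev, K.R. Schenk-Hoppé and M. Zhitlukhin, Von Neumann–Gale model, market frictions and capital growth, *Stochastics* 93 (2021), 279–310.

[5] W. Bahsoun, I.V. Evstigneev and M.I. Taksar, Rapid paths in von Neumann-Gale dynamical systems, *Stochastics* 80 (2008), 129–142; arXiv:0712.3353.

[6] N. Bourbaki, *General Topology, Chapters 1–4*, Springer, 1989.

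[7] M.A.H. Dempster, I.V. Evstigneev and M.I. Taksar, Asset pricing and hedging in financial markets with transaction costs: An approach based on the von Neumann-Gale model, *Ann. Finance* 2 (2006), 327–355.

[8] C. Castaing and M. Valadier, *Convex Analysis and Measurable Multifunctions*, Lecture Notes in Math. 580, Springer, 1977.

[9] I.V. Evstigneev and S.D. Flåm, Rapid growth paths in multivalued dynamical systems generated by homogeneous convex stochastic operators, *Set-Valued Anal.* 6 (1998), 61–82.

[10] I.V. Evstigneev and K.R. Schenk-Hoppé, Stochastic equilibria in von Neumann-Gale dynamical systems, *Trans. Amer. Math. Soc.* 360 (2008), 3345–3364.

[11] K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* 39 (1953), 42–47.

[12] D. Gale, The closed linear model of production, in *Linear Inequalities and Related Systems*, Princeton University Press, 1956, 285–303.

[13] D. Jelito and Ł. Stettner, Long-run risk-sensitive portfolio optimisation with proportional transaction costs and log Lévy asset prices, arXiv:2608.18676.

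[14] M.A. Khan and N. Sagara, Fatou's lemma, Galerkin approximations and the existence of Walrasian equilibria in infinite dimensions, arXiv:1610.04776.

[15] J. Komlós, A generalization of a problem of Steinhaus, *Acta Math. Acad. Sci. Hungar.* 18 (1967), 217–229.

[16] J.B. Long, The numeraire portfolio, *J. Financial Econ.* 26 (1990), 29–69.

[17] V.L. Makarov and A.M. Rubinov, *Mathematical Theory of Economic Dynamics and Equilibria*, Springer, 1977.

[18] D. Schmeidler, Fatou's lemma in several dimensions, *Proc. Amer. Math. Soc.* 24 (1970), 300–306.

[19] J. von Neumann, Über ein ökonomisches Gleichungssystem und eine Verallgemeinerung des Brouwerschen Fixpunktsatzes, *Ergebnisse eines Mathematischen Kolloquiums* 8 (1937), 73–83.

[20] M.V. Zhitlukhin, Supporting prices in a stochastic von Neumann–Gale model of a financial market, *Theory Probab. Appl.* 64 (2020), 553–563.
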